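# The Belavin–Drinfeld trichotomy for simple Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which simple Lie superalgebras every classical r-matrix with two spectral parameters is rational, trigonometric or elliptic. This holds exactly for the basic superalgebras, but the three classical types are replaced by seven. We determine which types occur for each algebra and classify all elliptic solutions. For each remaining algebra, the Hamiltonian superalgebra H(2m) with m ≥ 3, we construct a skew-symmetric r-matrix that cannot be parametrized by a curve of genus less than m−1.

## 1. Introduction

Let 𝔤 = 𝔤₀ ⊕ 𝔤₁, with 𝔤₁ ≠ 0, be a finite-dimensional simple complex Lie superalgebra with a nondegenerate even invariant supersymmetric form ( , ). Let Ω be its Casimir tensor. By Kac's classification [K] (see also [LSh]), 𝔤 is either H(2m), m ≥ 3, or one of the *basic* superalgebras

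sl(m|n) (m > n), psl(n|n) (n ≥ 2), osp(m|2n), D(2,1;α), G(3), F(4).

An **r-matrix** is an even element r(x,y) ∈ Ω/(x−y) + (𝔤⊗𝔤)[[x,y]] satisfying r(x,y) = −r²¹(y,x) and

$$[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]+[r^{13}(x_1,x_3),r^{23}(x_2,x_3)]=0.$$

A pole λ(y)Ω/(x−y) with λ(0) ≠ 0 is brought to this form by a change of variable. A *gauge transformation* replaces r by (φ(x)⊗φ(y))r, where φ is a form-preserving automorphism of 𝔤[[z]] over ℂ[[z]].

### Previous results

For simple Lie algebras, Belavin and Drinfeld proved that r is equivalent to a function of x−y [BD2]. This function is rational, trigonometric or elliptic, and elliptic solutions exist only for slₙ [BD1]. Burban and Galinat [BG], developing an idea of Cherednik, described r-matrices by acyclic torsion-free sheaves of Lie algebras. Abedin [A] reproved the trichotomy by their method.

For superalgebras, Leites and Serganova [LS] treated functions of x−y and listed constant, trigonometric and elliptic solutions. However, the reduction to x−y requires a nonzero dual Coxeter number (see [D]), and it is false in general. Nazarov gave a rational example of non-difference form, using an averaging construction [N1, Prop. 1.1], and later an elliptic solution associated with the queer superalgebra [N2]. Further examples appear in [M, E]. To my knowledge, no theorem has described which two-variable solutions are possible. Leites and Shapovalov [LSh] asked for a Belavin–Drinfeld type list for the Poisson superalgebras po(0|2m), whose simple subquotients are the H(2m).

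### Results

Let ζ be a primitive cube root of unity.

**Theorem 1.** Let 𝔤 be basic. Each r-matrix canonically determines a discrete group Γ of maps z ↦ az+b. Let Λ ⊂ Γ be the subgroup of translations and N = [Γ:Λ]. After a gauge transformation:

1. r is rational in x, y if rk Λ = 0, rational in e^{cx}, e^{cy} for some c if rk Λ = 1, and elliptic in x and y if rk Λ = 2.
2. The polar curves of r, other than lines x = const and y = const, are exactly the lines x = γy, γ ∈ Γ.

Always N ≤ 3, and each type occurs for exactly the following algebras.

| | rk Λ = 0 | rk Λ = 1 | rk Λ = 2 |
|---|---|---|---|
| N = 1 | all basic 𝔤 | all basic 𝔤 | psl(n\|n), osp(2\|2), osp(4\|2), osp(6\|2) |
| N = 2 | psl(n\|n) | psl(n\|n) | psl(n\|n) |
| N = 3 | D(2,1;ζ) | none | none |

In Section 2 we identify r-matrices with certain sheaves 𝒜 on pointed curves. In these terms we classify the elliptic solutions. Put E = ℂ/Λ.

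**Theorem 2.** The elliptic r-matrices with N = 1 are exactly those given by the following bundles on E.

1. 𝒜 = psl(V|V′), where V and V′ are non-isomorphic stable bundles of the same rank n ≥ 2 and the same degree.
2. 𝒜 = osp(U|V), where V is stable of rank 2 and degree 1, and U = ⊕_{θ∈S} V_θ. Here S is a nonempty set of nontrivial 2-torsion line bundles, and V_θ is the stable bundle of rank 2 with determinant θ ⊗ det V. The forms on U and V take values in det V.

**Theorem 3**, stated in Section 6, classifies the elliptic r-matrices with N = 2. They form a queer series and a periplectic series. They include ten-parameter families whose general member is a torsion-free sheaf on a singular curve.

For the last result, realize H(2m) on the Grassmann monomials ξ_I with I ⊂ {1,…,2m} and 0 < |I| < 2m. Then Ω = Σ ε_I ξ_I ⊗ ξ_{I^c} for certain signs ε_I.

**Theorem 4.** Let m ≥ 3 and let a₁,…,a₂ₘ be distinct nonzero numbers. Put w_I(u) = ∏_{i∈I} √(u−aᵢ). Then

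$$r(u,v)=\frac1{u-v}\sum_I \varepsilon_I\,w_I(u)\,w_{I^c}(v)\;\xi_I\otimes\xi_{I^c}$$

is a skew-symmetric solution for H(2m). Suppose that a change of variable and an automorphism of 𝔤[[z]] turn it into a rational function on C×C, where C is a smooth projective curve. Then C covers the hyperelliptic curve w² = ∏(u−aᵢ), and so has genus at least m−1.

Thus the trichotomy with poles only along translates of the diagonal holds exactly when 𝔤 is not psl(n|n), D(2,1;ζ) or H(2m).

The new results are the completeness assertions of Theorems 1–3, the general families of Theorem 3, and Theorem 4. Elliptic solutions of difference form are a subject of [LS], and I do not claim the examples in Theorem 2 as new. Individual rational and trigonometric solutions are not enumerated here.

The method is that of [BG]: recover a curve from a ring of multipliers, and regard r as the kernel attached to an acyclic Lagrangian sheaf. The Killing form of 𝔤 may vanish, so we control the curve through the simple ideals of the even part. The odd part is then a Lagrangian submodule, which can be found by representation theory.

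## 2. From r-matrices to sheaves

In this section 𝔤 need not be basic. Give 𝔤((z)) the form res (a,b)dz. For a basis eᵢ of 𝔤, expand r = Σ w_{k,i}(x) ⊗ eᵢyᵏ, and let W be the span of the w_{k,i}.

The map r ↦ W is a bijection onto the graded Lagrangian subalgebras with 𝔤((z)) = 𝔤[[z]] ⊕ W. Moreover, r is the integral kernel of the projection onto W. This is the standard Manin triple correspondence [ES, Prop. 6.2], [A, §1]. Its proof is a tensor computation that is equally valid for super vector spaces.

Put M = {f ∈ ℂ((z)) : fW ⊂ W}, K = Frac M and 𝔞 = KW.

**Lemma 2.1.**

(a) K is the function field of a smooth projective curve X, and ℂ((z)) is its completion at a point p. The normalization of M is 𝒪(X∖p), the M-module W is finitely generated, and 𝔞 ⊗_K ℂ((z)) = 𝔤((z)).

(b) For a, b ∈ 𝔞, the differential (a,b)dz is rational on X.

(c) r is a rational section of 𝔞⊠𝔞 on X×X. Apart from horizontal and vertical curves, its only polar curve is the diagonal.

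*Proof.* (a) This is a theorem of Ostapenko and Abedin [A, §2]. We include a proof.

A simple Lie superalgebra has no nontrivial left ideals, graded or not [Sch, Ch. II]. By Burnside's theorem, ad 𝔤 generates End 𝔤. Now W has elements with any leading term az⁻ᵏ, k ≥ 1. Hence the associative algebra generated by ad W has elements with any leading term Az⁻ᵏ, where A ∈ End 𝔤 and k is large. Substitute such elements in a multilinear central polynomial for the matrix algebra End 𝔤 [R]. This gives elements of M of every large pole order.

Also M ∩ zℂ[[z]] = 0, because W ∩ 𝔤[[z]] = 0. So, for the filtration by pole order, gr M has finite codimension in ℂ[z⁻¹], while gr W = z⁻¹𝔤[z⁻¹]. If f ∈ M has pole order k > 0, then M and W are free over ℂ[f], of ranks k and k·dim 𝔤.

It follows that K is a function field in one variable, and the z-adic valuation defines p. The function f has degree k, so p is its only pole. Finally, 𝔞 has dimension dim 𝔤 over K and spans 𝔤((z)).

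(b) For a, b ∈ W we have res f(a,b)dz = 0 for all f ∈ M. In particular this holds on the conductor of M, which is Γ(X∖p, 𝒪(−D)) for some divisor D. By Serre duality, (a,b)dz is the expansion of a section of ω_X(D) over X∖p.

(c) Let f ∈ M. The commutator of f with the projection onto W takes values in W. It kills W, and it kills zᵏ𝔤[[z]] for large k. So it has finite rank, and its kernel function satisfies

(f(x) − f(y)) r(x,y) ∈ W ⊗ W^⊥ = W ⊗ W.

Since M generates K, the claim follows. ∎

Now let X be any smooth projective curve and K = ℂ(X). Let 𝔞 be a finite-dimensional Lie superalgebra over K with a nondegenerate even invariant supersymmetric form valued in rational differentials. Write 𝒪_q and 𝔞_q for the completions at q, and 𝔸 for the adeles of 𝔞. The sum of residues gives a form on 𝔸, for which 𝔞^⊥ = 𝔞.

Identify a vector bundle with generic fibre 𝔞 with the product of its completed stalks in 𝔸. A **lattice** is a ℂ-subspace 𝒜 ⊂ 𝔸 lying between two vector bundles. It describes a torsion-free sheaf on a possibly singular curve with normalization X. Lattices in 𝔞_q are defined similarly, and need not be 𝒪_q-modules. Put

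H⁰(𝒜) = 𝒜 ∩ 𝔞, H¹(𝒜) = 𝔸/(𝒜+𝔞).

Serre duality gives H¹(𝒜)\* = H⁰(𝒜^⊥). So a Lagrangian lattice with H⁰ = 0 is acyclic.

A **datum** consists of X and 𝔞 together with:

- a graded Lagrangian lattice 𝒜 that is a subalgebra and has H⁰(𝒜) = 0;
- a point p at which 𝒜 splits as 𝒜_p × 𝒜^p;
- identifications 𝒪_p = ℂ[[z]] and 𝒜_p = 𝔤[[z]] under which the form is ( , )dz.

**Proposition 2.2.** The rule W = 𝔞 ∩ (𝔞_p × 𝒜^p) is a bijection between isomorphism classes of data and r-matrices.

*Proof.* Given a datum, acyclicity gives 𝔞_p = 𝒜_p ⊕ W. By the residue theorem W is isotropic, and hence Lagrangian. It is stable under a subring of finite codimension in 𝒪(X∖p), and KW = 𝔞. Since f𝔞 ⊂ 𝔞 forces f ∈ K, Lemma 2.1 recovers X and 𝔞. By strong approximation, 𝒜^p is the closure of W.

Conversely, given W, let 𝒜^p be its closure in the adeles away from p. By Lemma 2.1(a), W lies between two finitely generated 𝒪(X∖p)-modules of full rank. So 𝒜^p is a lattice meeting 𝔞 in W. It is a subalgebra, and it is isotropic by the residue theorem.

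An element of 𝔞 orthogonal to 𝒜^p is orthogonal to W at p, and therefore lies in W. Such elements are dense in (𝒜^p)^⊥ by strong approximation, so 𝒜^p is Lagrangian. Take 𝒜 = 𝔤[[z]] × 𝒜^p. ∎

## 3. The even part and the trichotomy

In Sections 3–6, 𝔤 is basic. We use the following facts from [K].

- 𝔤₀ is reductive, with centre of dimension at most 1.
- 𝔤₁ is either irreducible or a sum of two dual irreducible modules 𝔤₊ and 𝔤₋. A nonzero central element acts on these by opposite nonzero scalars.
- The Casimir operator of each simple ideal of 𝔤₀ acts on 𝔤₁ by a nonzero scalar.

By invariance, the bracket of odd elements is determined by the form and the action of 𝔤₀. Let G = Aut 𝔤, with identity component G°. It scales the form by a character χ.

**Lemma 3.1.**

(a) G/G° acts faithfully on the pair consisting of the Dynkin diagram and the centre of 𝔤₀.

(b) Unless 𝔤 is psl(n|n) or D(2,1;ζ), some simple ideal of 𝔤₀ is G-stable, and χ = 1. In the two exceptional cases, G permutes the simple ideals through a cyclic group of order 2 or 3 respectively, and χ is a faithful character of that group.

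*Proof.* (a) The automorphisms trivial on 𝔤₀ are the isometries of 𝔤₁ commuting with 𝔤₀. They form the group ℂ^×, SL₂ or {±1}. In the last case, −1 is induced by the centre of a factor Sp(2n), n ≥ 1. So they all lie in G°, which gives (a).

(b) An automorphism preserving a simple ideal preserves its Killing form, so it has χ = 1. For sl(m|n), G(3) and F(4), the simple ideals are pairwise non-isomorphic. In osp(m|2n) ≠ osp(4|2), the ideal sp(2n) is singled out by its isomorphism type and its constituents in 𝔤₁. In psl(n|n), the two ideals carry opposite forms and are exchanged by the parity change Π.

In D(2,1;α), which includes osp(4|2), the form on the i-th copy of sl₂ is its Killing form divided by σᵢ. Here (σ₁:σ₂:σ₃) = (1:α:−1−α). If no copy is G-stable, some automorphism permutes them cyclically. Since Σσᵢ = 0, the σᵢ are then proportional to the three cube roots of unity. No transposition occurs in this case, since it would have χ = 1 and force two σᵢ to agree.

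Conversely, for these σᵢ, the cyclic permutation combined with a cube root of unity on 𝔤₁ is an automorphism of order 3. ∎

Fix a datum, and let 𝔰 be a minimal ideal of the reductive K-algebra 𝔞₀.

- If 𝔰 is simple, its centroid is the function field of a finite cover X_𝔰 → X. Let κ be its Killing form over that field.
- If 𝔰 is the centre, put X_𝔰 = X and let κ be the trace form of its action on 𝔞₁.

By uniqueness of invariant forms, the given form on 𝔰 equals Tr_{X_𝔰/X}(κ·η_𝔰) for a nonzero rational differential η_𝔰 on X_𝔰.

**Lemma 3.2.** The differential η_𝔰 has no zeros. If it is regular at q ∈ X_𝔰, then 𝒜₀ has a direct factor in 𝔰_q that is an 𝒪_q-lattice on which κ is unimodular. If 𝔰 is simple, this factor is isomorphic to s⊗𝒪_q for a simple complex Lie algebra s.

*Proof.* The space 𝔰_q is an orthogonal direct factor of the Lie algebra 𝔸₀, with form res_q(κη_𝔰). Let P be the projection of 𝒜₀ to 𝔰_q. Since 𝒜₀ is Lagrangian, P^⊥ = 𝒜₀ ∩ 𝔰_q ⊂ P.

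The 𝒪_q-lattice P′ = 𝒪_qP is closed under the bracket. So κ(P′,P′) ⊂ 𝒪_q when 𝔰 is simple.

The same inclusion holds for the centre. Indeed, an element of 𝒜₀ preserves the 𝒪_q-span of the projection of 𝒜₁, so it has integral eigenvalues on 𝔞_{1,q}. Over an algebraic closure, its central component acts on 𝔤₊ and 𝔤₋ by averages of these eigenvalues.

If η_𝔰 is regular at q, we obtain

P′ ⊂ P′^⊥ ⊂ P^⊥ ⊂ P ⊂ P′.

All these spaces are therefore equal, and P is a direct factor of 𝒜₀. Let t be a uniformizer, k = ord_q η_𝔰 ≥ 0, and P^# ⊃ P the κ-dual lattice. Then P = P^⊥ = t⁻ᵏP^#. This forces k = 0 and P^# = P.

If 𝔰 is simple, P/tP is therefore semisimple. The last assertion follows from the rigidity of semisimple Lie algebras. ∎

### Construction of Γ

Choose a simple ideal s ⊂ 𝔤₀, G-stable if possible. Let 𝔰 be the minimal ideal whose completion at p contains s((z)), and put Y = X_𝔰. The factor s((z)) gives an embedding ℂ(Y) ⊂ ℂ((z)), under which η_𝔰 is a constant multiple of dz.

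A differential without zeros is either a holomorphic differential on an elliptic curve, or a multiple of dt/t or dt on ℙ¹. Hence the complement Y° of its poles is ℂ/Λ, with coordinate z, for a discrete subgroup Λ.

The algebra 𝔞 is a K-form of 𝔤, so the Galois group of K permutes the simple ideals through G. By Lemma 3.1(b) there are two cases.

*Case Y = X.* Put Γ = Λ and N = 1. For every minimal ideal 𝔰′, the differential η_{𝔰′} is a constant multiple of the pullback of dz, as one sees at a point above p. Since it has no zeros, X_{𝔰′} → X is unramified over Y°.

*Case Y ≠ X.* Then 𝔤 is psl(n|n) or D(2,1;ζ), we have 𝔞₀ = 𝔰, and Y → X is cyclic of degree N = 2 or 3 respectively. The Galois conjugates of η_𝔰 are read off from the forms on the N simple ideals. They are its multiples by the N-th roots of unity. Thus the deck transformations lift to affine maps of ℂ with these linear parts. Let Γ be the group of all lifts.

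If N = 3, then ζΛ = Λ, so rk Λ ≠ 1.

### Proof of assertions 1 and 2 of Theorem 1

The form 𝔞⊗ℂ(Y) of 𝔤 defines a homomorphism from the Galois group of ℂ(Y) to G/G°.

At each point of Y°, Lemma 3.2 shows that the completed even part has split semisimple part. When Y ≠ X, use that 𝔞₀⊗ℂ(Y) is the sum of the Galois conjugates of 𝔰. The centre acts with eigenvalues in the completed field, because κ is unimodular and units of 𝒪_q are squares.

By Lemma 3.1(a), the homomorphism is therefore unramified on Y°. It becomes trivial over the function field K′ ⊂ ℂ((z)) of ℂ/Λ′, for some Λ′ of finite index in Λ.

Torsors under connected linear groups over K′ are trivial, by Steinberg's theorem [St]. So there is an isomorphism ψ: 𝔞⊗K′ → 𝔤⊗K′. Its completion at z = 0 lies in G(ℂ((z))). Weak approximation for the rational variety G° gives

G(ℂ((z))) = G(K′)·G°(ℂ[[z]]).

We may thus assume ψ ∈ G°(ℂ[[z]]). Then ψ is a gauge transformation taking W into 𝔤⊗K′.

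Both assertions now follow from Lemma 2.1(c), since the preimage in ℂ² of the diagonal of X is the union of the lines x = γy. ∎

### Existence when rk Λ ≤ 1

These are known constructions, written as data on ℙ¹.

For rk Λ = 0, take 𝔤⊗𝒪(−∞) with the form ( , )dt. To get N = 2 or 3, take its invariants under an automorphism of order N from Lemma 3.1(b), combined with the rotation of t that makes the form invariant. This is the construction of [N1, Prop. 1.1]. Taking invariants preserves the Lagrangian property, and p can be any general point of the quotient curve.

For rk Λ = 1, use the form ( , )dt/t. For N = 1, take the sections a of 𝔤⊗𝒪 such that a(0) and a(∞) lie in opposite Borel subalgebras and have opposite Cartan components.

For N = 2, let 𝔩 ⊂ psl(n|n) be the sum of 𝔤₊ and the space of pairs (upper triangular, lower triangular) in slₙ⊕slₙ with opposite diagonals. This is Olshanski's Lagrangian complement to the fixed subalgebra of Π [LSh, §2.1′]. Impose a(0) ∈ 𝔩 and a(∞) ∈ Π𝔩, and take invariants under Π combined with t ↦ 1/t.

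In each case H⁰ = 0. It remains to establish the last column of the table.

## 4. Elliptic solutions with N = 1

In Sections 4–6, Y = E is elliptic. All the η_𝔰 are regular. By Lemma 3.2, 𝒜₀ is a sum of acyclic bundles of Lie algebras on the elliptic curves X_𝔰. We use two known results.

**(F1)** An acyclic bundle of simple Lie algebras on an elliptic curve is sl(V) for a stable bundle V. Indeed, it is given by two commuting automorphisms of finite order without a common fixed vector [A, §4], and these are classified in [BD1, §5].

**(F2)** (Atiyah [At].) Stable bundles have coprime rank and degree, and there is exactly one for each such rank and determinant. Every indecomposable bundle is R⊗F_k with R stable. Here F_k = S^{k−1}F₂, and F₂ is the nonsplit self-extension of 𝒪. Its endomorphism algebra is ℂ[ν]/νᵏ, with ν induced by a nilpotent endomorphism of F₂. For V stable of rank 2, ℰnd V is the sum of the four 2-torsion line bundles.

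**Lemma 4.1.** If q ∈ X is not a branch point of E → X, then 𝒜₁ has a direct factor in 𝔞_{1,q} that is a self-dual 𝒪_q-lattice.

*Proof.* The algebra 𝒜₀ contains s⊗𝒪_q, supported at q. Take dual bases eᵢ, eⁱ of s and f ∈ 𝒪_q. The operator Σ ad(feᵢ)ad(eⁱ) preserves 𝒜₁. Up to a nonzero constant, it is the projection to 𝔞_{1,q} followed by multiplication by f. ∎

We also use complete reducibility throughout: a lattice stable under a semisimple complex Lie algebra is a sum of irreducible modules tensored with lattices in the multiplicity spaces.

**Proof of Theorem 2.** Here X = E, and 𝒜 is a vector bundle by Lemma 4.1. By (F1), all simple ideals of 𝔤₀ have type A. This leaves sl(m|n), psl(n|n), osp(m|2) and D(2,1;α). Recall that sl(2|1) ≅ osp(2|2).

*The case sl(m|n), m ≥ 3.* The ideal slₘ gives a bundle sl(V). The bundle 𝒜₁ splits into its V-isotypic and V\*-isotypic parts. The central element acting on them by +1 and −1 is a nonzero global section of 𝒜₀, a contradiction.

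*The case psl(n|n).* Here 𝒜₀ = sl(V) ⊕ sl(V′). Suppose n ≥ 3. After twisting V′ and dualizing it if necessary, 𝒜₁ is the sum of ℋom(V′,V) and its dual. This is acyclic exactly when V and V′ have equal degrees and are not isomorphic.

If n = 2, we can take V′ = V. Then 𝒜₁ = ℰnd V ⊗ U, with U of rank 2 and trivial determinant. By (F2), θ⊗U is acyclic whenever θ² = 𝒪. So U is semistable, and is an extension of L⁻¹ by a line bundle L of degree 0 with L² ≠ 𝒪. The extension splits, and 𝒜 = psl(V|V⊗L).

*The remaining cases.* Here 𝔤₀ = sl₂ ⊕ soₘ and 𝔤₁ = ℂ²⊗ℂᵐ, and the ideal sl₂ can be chosen to be defined over K. Hence

𝒜₀ = sl(V) ⊕ so(U), 𝒜₁ = V\*⊗U.

Here V is stable of rank 2 and degree 1, and U has a nondegenerate symmetric form with values in D = det V. The second summand of 𝒜₀ is all of so(U) because it is unimodular. Since V\*⊗U is acyclic, U is semistable of slope 1/2.

Since H⁰(so(U)) = 0, every endomorphism of U is self-adjoint. So End U is commutative, and the indecomposable summands R⊗F_k of U are mutually orthogonal and pairwise non-isomorphic.

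Each summand is self-dual, so R ≅ R\*⊗D. This means that R = V_θ with θ² = 𝒪. Acyclicity of V\*⊗U gives θ ≠ 𝒪.

The endomorphism ν is skew for the tensor product of the pairings on R and F_k. Our form differs from this pairing by an automorphism, which commutes with ν. So ν is skew for our form too. Hence ν = 0 and k = 1.

Thus U = ⊕_{θ∈S} V_θ, and m = 2|S| is 2, 4 or 6. If m = 4, then det U ⊗ D⁻² = θ₁θ₂ is nontrivial. The monodromy therefore exchanges the two ideals of so₄. So two of the σᵢ coincide, and D(2,1;α) is osp(4|2).

Conversely, V_θ has a nondegenerate D-valued pairing, unique up to a scalar. It is symmetric, because a skew one would give det V_θ ≅ D. For U = ⊕V_θ there are no skew endomorphisms, and Hom(V,U) = 0. Hence osp(U|V) is a datum. ∎

## 5. There are no elliptic solutions with N = 3

Suppose there is one, and let τ generate the deck group of E → X. Then 𝒜₀ is given by sl(V), with V of rank 2 and odd degree. Over ℂ(E), the module 𝔞₁ is the generic fibre of

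T = V ⊗ τ\*V ⊗ (τ²)\*V.

Its form is the product of the three determinant pairings with h·dz. Here h is a rational section of the inverse of the product of the three determinants. That line bundle has odd degree, so h has odd order at some point y ∈ E. Let q be the image of y in X.

If y is not fixed by τ, Lemma 4.1 gives a self-dual lattice at q. It is stable under all three copies of sl₂, so it is a scalar multiple of the completed stalk of T. Then ord_y h is even, a contradiction.

So y is fixed. Choose a coordinate w at y with dw = dz and τ\*w = ζw, and choose a local frame of V. The subalgebra sl₂[[w]] ⊂ 𝒜₀ acts on (ℂ²)^{⊗3}((w)) through a(w), a(ζw) and a(ζ²w).

Both the Galois action and the semilinear cyclic permutation of the factors commute with this action. By Schur's lemma they differ by a scalar of norm one. By Hilbert's Theorem 90, they agree after rescaling the frame of T. This rescaling does not change the parity of ord_y h.

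Put t = w³. For the constant subalgebra sl₂, the S³ℂ²-isotypic part of 𝔞_{1,q} is now S³ℂ² ⊗ ℂ((t)). The form on it is defined over ℂ((t)), so h(w)dw = h₁(t)dt. Since ord_w h = 3 ord_t h₁ + 2, the order of h₁ is odd.

This copy of sl₂ acts trivially at all other points. So the corresponding isotypic part of 𝒜₁ is S³ℂ²⊗I, where I ⊂ ℂ((t)) is a Lagrangian lattice for the form res fg h₁dt.

For large k, I gives a Lagrangian subspace of (tᵏ𝒪_q)^⊥/tᵏ𝒪_q. But this nondegenerate space has odd dimension 2k + ord_t h₁, a contradiction. ∎

## 6. Elliptic solutions with N = 2

Now 𝔤 = psl(n|n). Let ι be an involution of E with ι\*dz = −dz. Let Φ be its set of four fixed points and π: E → X = ℙ¹ the quotient.

Let V be stable of rank n and degree d, and put V′ = ι\*V. The fibres V_y and V′_y coincide for y ∈ Φ. Put 𝒜₀ = π_\*sl(V), with form Tr_{E/X}(tr(ab)dz). A section a acts on V′ by ι\*a.

We define two symplectic modules 𝔞₁, each with lattices 𝒜⁻ ⊂ 𝒜⁺ = (𝒜⁻)^⊥. Write Z = 𝒜⁺/𝒜⁻.

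**(Q) Queer series, n ≥ 3.** Let 𝔞₁ be the rational sections of ℋom(V′,V), with form Tr_{E/X}(tr(a·ι\*b)dz).

- 𝒜⁻ consists of the regular sections that are traceless at Φ.
- 𝒜⁺ consists of the sections whose only poles are simple poles at Φ with scalar residues.

Then Z is a trivial 𝒜₀-module of dimension 8.

**(P) Periplectic series, n ≥ 2.** Let ι act on V⊗V′ by exchanging the factors. Let ℬ be the invariant part of π_\*(V⊗V′), and let ℬ⁺ be the same with simple poles allowed at Φ. Writing ℱ^∨ = ℋom(ℱ,ω_X), put

𝒜⁻ = ℬ ⊕ (ℬ⁺)^∨, 𝒜⁺ = ℬ⁺ ⊕ ℬ^∨,

with the natural symplectic form. Then Z ≅ ⊕_{y∈Φ} (∧²V_y ⊕ ∧²V_y\*), and 𝒜₀ acts through ⊕ sl(V_y).

**Theorem 3.** The elliptic r-matrices with N = 2 are exactly those given by 𝒜 = 𝒜₀ ⊕ 𝒜₁ as follows. In (Q) or (P), 𝒜₁ is the preimage of an 𝒜₀-invariant Lagrangian subspace ℓ ⊂ Z for which H⁰(𝒜⁺) → Z/ℓ is injective. Moreover:

1. In (Q) with V ≇ V′, the admissible ℓ form an affine space of dimension 10.
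2. For n = 2, every solution arises from (P) with d = −1. The admissible ℓ then form an affine space of dimension 10.
3. In (P) with n ≠ 2, 4, we have 𝒜₁ = ℬ_J ⊕ ℬ_J^∨, where ℬ_J allows simple poles only at a subset J ⊂ Φ. This is admissible exactly when d = −1 − |J|(n−1)/2. Such V exist precisely when |J| ∈ {0,4}, or when n is odd and |J| ∈ {1,3}.

*Proof.* **Sufficiency.** Define the bracket of odd elements by invariance of the form. Over ℂ(E), the resulting algebra is the generic fibre of psl(V|V′) or psl(V|V′\*). So it is a Lie superalgebra, and 𝒜 has completion 𝔤[[z]] at a general point.

The lattice 𝒜₁ is a Lagrangian 𝒜₀-submodule. By invariance, [𝒜₁,𝒜₁] is orthogonal to 𝒜₀, and hence lies in 𝒜₀. The injectivity condition says that H⁰(𝒜₁) = 0. So 𝒜 is a datum.

**An Euler characteristic.** The exchange of factors has trace n on V_y⊗V_y. The holomorphic Lefschetz formula gives

$$\chi(\mathcal B)=\tfrac12\left(2nd+4\cdot\tfrac n2\right)=n(d+1).\tag{1}$$

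**The generic fibre.** Take any datum with N = 2. By (F1), 𝒜₀ = π_\*sl(V). Over ℂ(E), the module 𝔞₁ is either V⊗V′\* plus its dual, or V⊗V′ plus its dual. For n = 2 these coincide. By the Noether–Deuring theorem, 𝔞₁ is isomorphic over K to the module in (Q) or (P).

In (P), the invariant symplectic form is unique up to a module automorphism. In (Q), the invariant skew forms are Tr(f·tr(a·ι\*b)dz) with f ∈ K. Multiplication by u ∈ ℂ(E)^× changes f by the norm of u, and the norm is surjective by Tsen's theorem. So we may take f = 1.

It remains to show that 𝒜⁻ ⊂ 𝒜₁ after twisting V by a line bundle, since then 𝒜₁ ⊂ 𝒜⁺ by duality. At y ∈ Φ, choose a frame of V and a coordinate w with dw = dz and ι\*w = −w. The subalgebra slₙ[[w]] ⊂ 𝒜₀ acts only at q = π(y). Hence the nontrivial isotypic parts of 𝒜₁ under the constant slₙ lie in 𝔞_{1,q}.

**Case (Q).** Away from Φ, Lemma 4.1 shows that 𝒜₁ is ℋom(V′,V)(D) for a divisor D. Self-duality gives D + ι\*D = 0. Write D = D₁ − ι\*D₁ and replace V by V(D₁), so that D = 0.

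At y the module is glₙ((w)), and b(w) ∈ slₙ[[w]] acts by a ↦ b(w)a − ab(−w). The adjoint isotypic part of 𝒜₁ is slₙ⊗I for a self-dual lattice I ⊂ ℂ((w)).

For constant b, the element wb acts by a ↦ w(ba+ab). For n ≥ 3 the traceless part of the anticommutator on slₙ is nonzero, so wI ⊂ I. Self-duality then gives I = ℂ[[w]]. The scalar part of the anticommutator gives wℂ[[w]]·1 ⊂ 𝒜₁. Thus 𝒜⁻ ⊂ 𝒜₁.

If V ≇ V′, then ℋom(V′,V) is acyclic and has codimension 4 in 𝒜⁺. So H⁰(𝒜⁺) embeds in Z as a 4-dimensional subspace, which is isotropic by the residue theorem. The Lagrangian subspaces transversal to it form an affine space over S²ℂ⁴. This proves assertion 1.

**Case (P), n ≥ 3.** At q, the completed generic fibre of ℬ consists of the series Σ b_k wᵏ with b_k ∈ S²ℂⁿ for even k and b_k ∈ ∧²ℂⁿ for odd k. Let B^{≥k} be the part of order at least k.

The element wʲb acts by wʲ(b⊗1 + (−1)ʲ 1⊗b). So the term of order k topologically generates B^{≥k}. The analogous statement holds in the dual module.

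The representation S²ℂⁿ does not occur in the dual module. The S²ℂⁿ-isotypic part of 𝒜₁ is stable under w², so it is S²ℂⁿ ⊗ wᵏℂ[[w²]] for some even k. It generates B^{≥k}. By self-duality, the (S²ℂⁿ)\*-isotypic part of 𝒜₁ is its annihilator. This generates the annihilator of B^{≥k−1} in the dual module.

Together with Lemma 4.1, this gives ℬ(D) ⊕ (ℬ⁺(D))^∨ ⊂ 𝒜₁ for a divisor D on X. Choose D₁ with π_\*D₁ = D, and replace V by V(D₁). Then 𝒜⁻ ⊂ 𝒜₁.

If also n ≠ 4, then ∧²ℂⁿ is not self-dual. So ℓ selects one of the two summands at each y, and 𝒜₁ = ℬ_J ⊕ ℬ_J^∨. By (1),

χ(ℬ_J) = n(d+1) + |J|n(n−1)/2.

This vanishes exactly for the stated d. That value is an integer prime to n exactly in the stated cases.

In those cases (V⊗V′)(J) is semistable of nonzero slope (|J|−2)/n, so one of its two cohomology groups vanishes. The same holds for the invariant part ℬ_J. Since χ(ℬ_J) = 0, both groups vanish. This proves assertion 3.

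**Case (P), n = 2.** Twist V so that d = −1. The module 𝔞₁ is the generic fibre of ℬ tensored with a symplectic plane over K.

At a branch point, the S²ℂ²-isotypic part of 𝒜₁ is S²ℂ²⊗U_q for an 𝒪_q-lattice U_q in that plane. As above, it generates ℬ_q⊗U_q. Lemma 4.1 supplies U_q at the other points. So ℬ⊗U ⊂ 𝒜₁ for a rank 2 bundle U on ℙ¹.

The product of the determinant pairings is a symmetric form on ℬ with values in the norm of det V, which is 𝒪(−1). The local description above identifies ℋom(ℬ,𝒪(−1)) with ℬ⁺. Self-duality of the isotypic parts gives 𝒪(−1) ⊗ det U ≅ ω_X, so deg U = −1.

By (1), χ(ℬ) = 0. Also H⁰(ℬ) = 0, since V⊗V′ is semistable of negative degree. Hence ℬ ≅ 𝒪(−1)⁴. The vanishing of H⁰(ℬ⊗U) now forces U = 𝒪 ⊕ 𝒪(−1). Therefore

ℬ⊗U = ℬ ⊕ (ℬ⁺)^∨ = 𝒜⁻.

Here Z is trivial of dimension 8, and ℬ ⊕ ℬ^∨ is acyclic. Assertion 2 follows in the same way as assertion 1. ∎

This also completes the proof of Theorem 1, since V ≇ ι\*V for general V.

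In assertions 1 and 2, a general ℓ is stable only under functions taking equal values at the four branch points. Then 𝒜 is not an 𝒪_X-module. It is a torsion-free sheaf on the curve obtained by gluing these points. So singular curves are needed here even for elliptic solutions.

## 7. Solutions of higher genus

**Proof of Theorem 4.** On the Grassmann algebra in ξ₁,…,ξ₂ₘ, consider the brackets

$$\{f,g\}_u=(-1)^{|f|}\sum_i (u-a_i)\,\partial_i f\,\partial_i g .$$

Replacing every u−aᵢ by 1 gives the bracket of po(0|2m). The algebra H(2m) consists of the elements with zero Berezin integral, modulo constants.

The form ∫fg is invariant for every bracket { , }_u and does not depend on u. Linear pencils of brackets are a known source of decompositions of loop algebras [GS]. The common invariant form is what gives skew-symmetry here.

Invariance gives

[Ω¹²,Ω¹³]_u = −[Ω¹²,Ω²³]_u = [Ω¹³,Ω²³]_u =: Θ(u),

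and Θ is an affine function of u. Substitute Ω/(u−v) in the Yang–Baxter expression, using the bracket with parameter uᵢ in the i-th factor. After clearing denominators we get

(u₂−u₃)Θ(u₁) − (u₁−u₃)Θ(u₂) + (u₁−u₂)Θ(u₃),

which is zero.

The map ψ(u): ξ_I ↦ w_I(u)ξ_I takes { , }_u to the standard bracket. Hence

r = (ψ(u)⊗ψ(v)) Ω/(u−v)

is a skew-symmetric solution. Near u = 0 it is an r-matrix in the coordinate z = ∫₀ᵘ du/√∏(u−aᵢ).

Its subalgebra is W = ψ(u⁻¹𝔤[u⁻¹]). So K = ℂ(u), and 𝔞 is 𝔤⊗ℂ(u) with the bracket { , }_u.

Suppose that r is equivalent to a rational function on C×C. The Taylor coefficients of that function in the second variable lie in 𝔤⊗ℂ(C), and so the transformed W does too. Every multiplier of W is a ratio of coordinates of elements of W. Thus ℂ(u) ⊂ ℂ(C), and 𝔞⊗_Kℂ(C) ≅ 𝔤⊗ℂ(C).

The quotient of 𝔞₀ by its radical is the orthogonal Lie algebra of the quadratic form diag(u−a₁,…,u−a₂ₘ). It therefore splits over ℂ(C). The Galois group acts on its Dynkin diagram through the discriminant character, so ∏(u−aᵢ) is a square in ℂ(C). Hence C covers the curve w² = ∏(u−aᵢ), which has genus m−1. ∎

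Summing over all subsets I gives a solution for po(0|2m), by the same computation. The same genus bound holds: intersect W with the derived algebra and pass to the quotient by the centre. So, with two spectral parameters, no list of rational, trigonometric and elliptic solutions can be complete for po(0|2m), m ≥ 3.

## References

[A] R. Abedin, *Geometrization of solutions of the generalized classical Yang–Baxter equation and a new proof of the Belavin–Drinfeld trichotomy*, arXiv:2107.10722.

[At] M. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. 7 (1957).

[BD1] A. Belavin, V. Drinfeld, *Solutions of the classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 16 (1982).

[BD2] A. Belavin, V. Drinfeld, *The classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 17 (1983).

[BG] I. Burban, L. Galinat, *Torsion free sheaves on Weierstraß cubic curves and the classical Yang–Baxter equation*, arXiv:1612.04586.

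[D] S. Driezen, *Modave lectures on classical integrability in 2d field theories*, arXiv:2112.14628.

[E] *Elliptic solutions to the classical and quantum Yang–Baxter equations on ℂ^{2|2}*, arXiv:2612.10169.

[ES] P. Etingof, O. Schiffmann, *Lectures on Quantum Groups*, International Press.

[GS] I. Golubchik, V. Sokolov, *Factorization of the loop algebras and compatible Lie brackets*, J. Nonlinear Math. Phys. 12 (2005).

[K] V. Kac, *Lie superalgebras*, Adv. Math. 26 (1977).

[LS] D. Leites, V. Serganova, *Solutions of the classical Yang–Baxter equation for simple superalgebras*, Theoret. Math. Phys. 58 (1984), 16–24.

[LSh] D. Leites, A. Shapovalov, *Manin–Olshansky triples for Lie superalgebras*, J. Nonlinear Math. Phys. 7 (2000), arXiv:math/0004186.

[M] M. Matushko, *A solution of the associative Yang–Baxter equation related to the queer Lie superalgebra*, arXiv:2412.19214.

[N1] M. Nazarov, *Yangian of the queer Lie superalgebra*, arXiv:math/9902146.

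[N2] M. Nazarov, *An elliptic solution of the classical Yang–Baxter equation associated with the queer Lie superalgebra*, Ann. Henri Poincaré (2024), 5339–5347.

[R] L. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, 1980.

[Sch] M. Scheunert, *The Theory of Lie Superalgebras*, Lecture Notes in Math. 716, Springer, 1979.

[St] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965).
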